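\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Corr}{Corr}

\title[The last rows of the tridiagonal model]{A Dynamical Phase Transition in the Tridiagonal Model\\ for $\beta$-Dyson Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

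\begin{document}

\begin{abstract}
Edelman, Jeong and Nissim showed that the upper left corner of the Householder tridiagonalization of the GOE process converges to independent Ornstein--Uhlenbeck processes. We find the limit of the lower right corner for every $\beta>0$. It is a stationary process of infinite Jacobi matrices, and its nature changes at $\beta=2$.

For $\beta\ge2$, all tridiagonal models of $\beta$-Dyson Brownian motion have the same limit. It moves on the time scale $n^{-1/2}$, and its spectral measure at time $\tau$ is a weighted Liouville quantum gravity measure on the line at height $\tau$ in a planar Gaussian free field. For $\beta<2$, the Householder model relaxes in two stages. Its spectral measure is atomic, and the atoms are resampled at time $n^{-1/2-1/\beta}$, with a Gaussian profile in $\log t$. The correlation of the last entry then stays at $\beta/2$ until time $n^{-1/2}$, after which it follows that of the dual parameter $4/\beta$.
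\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta>0$. Stationary $\beta$-Dyson Brownian motion ($\beta$-DBM) is the solution $\lambda_1(t)\le\dots\le\lambda_n(t)$ of
\begin{equation}\label{dbm}
d\lambda_j=\sqrt{2/\beta}\,dB_j+\Big(\sum_{k\ne j}\frac1{\lambda_j-\lambda_k}-\frac{\lambda_j}2\Big)dt
\end{equation}
started from its invariant law, the Gaussian $\beta$-ensemble (G$\beta$E)
\begin{equation}\label{gbe}
Z_n^{-1}\prod_{j<k}|\lambda_j-\lambda_k|^\beta\prod_je^{-\beta\lambda_j^2/4}\,d\lambda_j .
\end{equation}
See \cite{CL} for the case $\beta<1$. For $\beta=1,2,4$, equation \eqref{dbm} describes the eigenvalues of the stationary matrix Ornstein--Uhlenbeck process $dM=-\frac12M\,dt+dB$, called the G$\beta$E process.

Householder's algorithm turns $M(t)$ into a tridiagonal matrix $T_n(t)$. At each fixed time it has the law found by Dumitriu and Edelman \cite{DE}. We number the entries from the bottom:
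\begin{equation}\label{de}
T_n=\begin{pmatrix}a_n&b_{n-1}&&\\ b_{n-1}&\ddots&\ddots&\\&\ddots&a_2&b_1\\&&b_1&a_1\end{pmatrix},
\qquad a_k\sim N(0,2/\beta),\quad b_k\sim\chi_{\beta k}/\sqrt\beta ,
\end{equation}
with all entries independent. This law has eigenvalue distribution \eqref{gbe} for every $\beta>0$.

Edelman, Jeong and Nissim \cite{EJN} asked what the process $T_n(t)$ looks like for large $n$. They proved for $\beta=1$ that the centered entries of a fixed upper left corner become independent Ornstein--Uhlenbeck processes. This led them to a Gaussian noise which is white in a variable $k>0$ and relaxes in time at rate $k$. They then gave evidence that using this noise as the potential of the stochastic Airy operator produces the wrong dynamics.

In this work we study the opposite corner. Its entries need no centering, and in the limit they form an unbounded Jacobi operator. They are the output of about $n$ Householder steps, so they cannot be followed step by step as in \cite{EJN}. We show that they have a limit driven by the noise of \cite{EJN}. The noise enters through its Fourier transform, which is a Gaussian free field, and the exponential of that field.

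The answer depends on whether $\beta\ge2$. The simplest consequence concerns the last diagonal entry. For any fixed $\epsilon>0$, the correlation between $a_1(0)$ and $a_1(t)$ has the following limits.
\begin{center}
\begin{tabular}{c|ccc}
&$t\le n^{-3/2-\epsilon}$&$n^{-3/2+\epsilon}\le t\ll n^{-1/2}$&$t=\tau n^{-1/2}$\\ \hline
GUE, GSE&$1$&$1$&$R_\beta(\tau)$\\
GOE&$1$&$1/2$&$\frac12R_4(\tau/\sqrt2)$
\end{tabular}
\end{center}
Here $R_\beta$ is a continuous function with $R_\beta(0)=1$ and $R_\beta(\infty)=0$.

A bulk eigenvalue moves by one spacing in time $n^{-1}$. So for complex and quaternion matrices the end of the algorithm is stable for far longer than the microscopic spectrum. It even forgets the starting vector. For real matrices half of its variance is lost long before the spectrum has moved. We determine the whole limit law in each regime, including the transition window around $n^{-3/2}$, and we do so for all $\beta>0$.

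\subsection{Organization of the Paper}
Section~\ref{sec:back} defines the models and the limiting objects. Section~\ref{sec:main} states the main results and reduces them to four steps. Section~\ref{sec:past} discusses related work and open problems. The four steps are proved in Sections~\ref{sec:field}--\ref{sec:atoms}. The Appendix proves an estimate on characteristic polynomials which is used throughout.

\section{Notation and Background}\label{sec:back}

We write $\theta=\beta/2$ and $N=\sqrt n$, and $\HH$ is the upper half-plane. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $n$. For a finite measure $\mu$, the notation $\nu\propto\mu$ means that $\nu$ is $\mu$ divided by its mass.

\subsection{Tridiagonal Models and Spectral Measures}\label{sec:spec}
Let $P(z)=\prod_j(z-\lambda_j)$. By \cite{DE}, the squared first components of the eigenvectors of \eqref{de} are $g_j/\sum_kg_k$, where the $g_j$ are independent Gamma$(\theta)$ variables, independent of $\lambda$.

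Let $\nu_n$ be the spectral measure of $T_n$ at the \emph{last} coordinate vector. The $(1,n)$ entry of $(z-T_n)^{-1}$ is $\prod_kb_k/P(z)$. Taking residues gives
\begin{equation}\label{nun}
\nu_n\propto\sum_{j=1}^n\frac{\delta_{\lambda_j}}{g_jP'(\lambda_j)^2}.
\end{equation}

The Jacobi coefficients of $\nu_n$ are $a_1,b_1,a_2,\dots$, and their laws do not depend on $n$. The infinite sequence satisfies Carleman's condition $\sum1/b_k=\infty$. It is therefore the sequence of Jacobi coefficients of a unique probability measure $\nu_\infty$, and $\nu_n$ converges in law to $\nu_\infty$ jointly with the coefficients.

Consequently, \emph{if the measures $\nu_n$ at several times converge jointly in law, then the entries $a_k,b_k$ at those times converge jointly to the Jacobi coefficients of the limits.} We therefore state our results for $\nu_n$.

\begin{defn}
A \emph{tridiagonal model} of $\beta$-DBM is a process of Jacobi matrices $T_n(t)$ whose eigenvalues form a stationary $\beta$-DBM, and such that each $T_n(t)$ has the law \eqref{de}.
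\end{defn}

\subsection{The Householder Model}\label{sec:house}
Let $\beta\in\{1,2,4\}$. By invariance we may start Householder's algorithm from an independent standard Gaussian vector $\xi$ instead of $e_1$. Then $g_j(t)=\theta|\langle\xi,u_j(t)\rangle|^2$, where the $u_j$ are the eigenvectors of $M$. The pair $Z(t)=(\lambda(t),g(t))$ is a stationary reversible Markov process. First order perturbation theory shows that its Dirichlet form is
\begin{equation}\label{form}
\cE(F)=\frac1\beta\,\E\Big[\sum_j(\partial_{\lambda_j}F)^2+2\sum_{j<k}\frac{g_jg_k}{(\lambda_j-\lambda_k)^2}(\partial_{g_j}F-\partial_{g_k}F)^2\Big].
\end{equation}

For other $\beta$ we use \eqref{form} as the definition. The domain consists of all $F\in L^2$ whose weak derivatives in the indicated directions make \eqref{form} finite. This form is closed, densely defined and Markovian, and $\cE(1)=0$. It thus defines a stationary reversible Markov process $Z(t)$.

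If $f$ is a symmetric polynomial in $\lambda$ and $L$ is the generator of \eqref{dbm}, integration by parts gives $\cE(f,F)=-\E[F\,Lf]$. There is no boundary term, since the normal derivative of $f$ vanishes at collisions. Symmetric polynomials are dense, and $L$ does not raise their degree. Hence the semigroup $\cK_t$ of $Z$ acts on functions of $\lambda$ as the semigroup of $\beta$-DBM.

For every $\beta$, we call the Jacobi matrix with spectral data $Z(t)$ the \emph{Householder model}. The spectral theorem gives
\begin{equation}\label{spectral}
\cE(\cK_{2t}F)\le\|F\|_2^2/t,\qquad \E\,|F(Z(t))-F(Z(0))|^2\le2t\,\cE(F).
\end{equation}
The process in \cite{EJN} runs twice as fast as ours.

\subsection{Ornstein--Uhlenbeck White Noise and Multiplicative Chaos}\label{sec:gmc}
Let $\xi^1_\tau,\xi^2_\tau$ be independent copies of the noise of \cite{EJN}. This is the centered Gaussian field on $k>0$ with covariance $e^{-k|\tau-\tau'|}\delta(k-k')$. For $z\in\HH$ put
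\[
X(z,\tau)=\Re\int_0^\infty\frac{e^{\ii kz}-e^{-k}}{\sqrt k}\,(\xi^1_\tau+\ii\xi^2_\tau)(dk).
\]
Then $X(\cdot,\tau)$ is harmonic and vanishes at $\ii$. The covariance of $X(z,\tau)$ and $X(w,\tau')$ is
\begin{equation}\label{cov}
K(z,w)-K(z,\ii)-K(\ii,w)+K(\ii,\ii),\qquad K(z,w)=-\log\big|z-\bar w+\ii|\tau-\tau'|\big| .
\end{equation}
Up to a function of $\tau$, the boundary values $X(x,\tau)$ thus form a Gaussian free field in the $(x,\tau)$-plane. The same formula shows that the law of $X$, up to a function of $\tau$, is invariant under $(z,\tau)\mapsto(cz,c\tau)$. We omit $\tau$ when it is zero. We write $C(z,w)$ for \eqref{cov} at equal times, and allow real arguments.

For $\gamma<\sqrt2$, the Gaussian multiplicative chaos, or Liouville quantum gravity measure, on the line at height $\tau$ is the limit in probability \cite{Ber,Sha}
\[
M_\gamma^\tau(dx)=\lim_{\epsilon\to0}(4\epsilon)^{\gamma^2/2}e^{\gamma X(x+\ii\epsilon,\tau)}dx,\qquad \E M_\gamma^\tau(dx)=(1+x^2)^{\gamma^2/2}dx .
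\]
The critical measure $M_{\sqrt2}^\tau$ is the limit in probability of $M^\tau_\gamma/(\sqrt2-\gamma)$; see \cite{APS,Pow}. These measures have no atoms and full support, and they are functions of $X(\cdot,\tau)$. Adding a Cameron--Martin function $h$ to $X$ multiplies $M_\gamma$ by $e^{\gamma h}$. The law of $M_\gamma$ is dilation invariant up to a random constant factor.

The map $z\mapsto(1+\ii z)/(1-\ii z)$ carries $X$ to the field on the disc with covariance $-\log|1-w\bar w'|$. It carries $(1+x^2)^{-1-\gamma^2/2}M_\gamma(dx)$ to a multiple of the chaos on the circle, which is a finite measure. We use the following theorem.

\begin{thm}[Chhaibi and Najnudel \cite{CN}]\label{thm:CN}
Let $\beta\ge2$ and $\gamma=2/\sqrt\beta$. The Verblunsky coefficients $\alpha_0,\alpha_1,\dots$ of the normalized chaos on the circle are independent. The density of $\alpha_j$ on the disc is proportional to $(1-|\alpha|^2)^{\theta(j+1)-1}$.
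\end{thm}

Our limits are the following measures. For $\beta\ge2$ let
\begin{equation}\label{nutau}
\nu^\tau\propto e^{-x^2/2}M^\tau_{2/\sqrt\beta}(dx).
\end{equation}
For $\beta<2$, and for a point configuration $\Pi$ in $\R\times(0,\infty)$, let
\begin{equation}\label{Gtau}
G^\tau=e^{-\theta x^2/2}M^\tau_{\sqrt\beta}(dx),\qquad \nu[\Pi]\propto\sum_{(x,y)\in\Pi}y^{-1/\theta}\delta_x .
\end{equation}

\subsection{The Characteristic Polynomial}
For $z\in\HH$ let $q(z)=\sqrt{z^2-4n}\in\HH$, and put
\[
s(z)=\sum_j\frac1{z-\lambda_j},\qquad s_0=\frac{z-q}2,\qquad S=s-s_0,\qquad Y(z)=\sum_j\frac1{|z-\lambda_j|^2}=\frac{|\Im s(z)|}{\Im z}.
\]
For bounded $z$ we have $q=2\ii N+O(1/N)$. The fluctuation field is
\[
X_n(z)=-\sqrt\beta\,\Re\int_\ii^zS=-\sqrt\beta\Big(\log\Big|\frac{P(z)}{P(\ii)}\Big|-N(\Im z-1)-\frac{\Re z^2+1}4\Big)+O(1/N).
\]
We regard it as a harmonic function, with the topology of locally uniform convergence. The smallest scale we need is $\eta_n=(\log n)^{1/4}/N$.

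\begin{lm}\label{lm:char}
Fix $R$ and $r$, and let $\eta_n\le\eta\le R$. For $k\le r$ let $|\Re z_k|\le R$, $\eta\le\Im z_k\le R$ and $p_k\in[-R,R]$. Let $\widetilde\E$ be expectation under \eqref{gbe} reweighted by $\prod_k|P(z_k)|^{p_k}$. For large $n$:
\begin{enumerate}
\item[(i)] $\widetilde\E|S(z)|^2\lesssim\eta^{-2}$ whenever $|\Re z|\le R$ and $\Im z\ge\eta$.
\item[(ii)] With $\mu_n(z)=\frac n2(\log n-1)+N\Im z+\frac14\Re z^2+\mathrm{const}(\beta)$,
\[
\log\E\prod_k|P(z_k)|^{p_k}=\sum_kp_k\mu_n(z_k)+\frac1{2\beta}\sum_{k,l}p_kp_l\log\frac N{|z_k-\bar z_l|}+O\Big(\frac1{N\eta}\Big).
\]
\end{enumerate}
\end{lm}

The proof is in the Appendix. By (i), $X_n$ is tight. By (ii), it converges in law to $X$, together with exponential moments of its values.

We also record an integration by parts formula. Let $V_z=\sum_j(z-\lambda_j)^{-1}\partial_{\lambda_j}$ and $Q=s^2-zs+n=S^2-qS$. Then
\begin{equation}\label{ibp}
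\E[V_zF]=-\E\big[F\,(\theta Q+(\theta-1)s')\big].
\end{equation}
This is \eqref{ibp2} below with no reweighting.

\section{Main Result}\label{sec:main}

\subsection{Statement of Main Result}

\begin{thm}[The last rows for $\beta\ge2$]\label{thm:A}
Let $\beta\ge2$, and take any tridiagonal model of $\beta$-DBM. If $\sqrt n\,t_k\to\tau_k$ for $k=1,\dots,r$, then
\[
\big(X_n(\cdot,t_k),\nu_n(t_k)\big)_{k\le r}\Longrightarrow\big(X(\cdot,\tau_k),\nu^{\tau_k}\big)_{k\le r}.
\]
In particular the entries $a_j(\tau/\sqrt n)$ and $b_j(\tau/\sqrt n)$, $j\ge1$, converge in finite dimensional distributions to the Jacobi coefficients of $\nu^\tau$.
\end{thm}

For $\beta<2$ there is a second, much shorter time scale. Put
\begin{equation}\label{tn}
t_n(u)=n^{-1/2-1/\beta}\exp\Big(u\sqrt{(2/\beta)\log n}\Big).
\end{equation}

\begin{thm}[The last rows for $\beta<2$]\label{thm:B}
Let $0<\beta<2$, and take the Householder model.
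\begin{enumerate}
\item[(i)] For distinct $\tau_1,\dots,\tau_r$,
\[
\big(X_n(\cdot,\tau_k/\sqrt n),\nu_n(\tau_k/\sqrt n)\big)_{k\le r}\Longrightarrow\big(X(\cdot,\tau_k),\nu[\Pi_k]\big)_{k\le r}.
\]
Given $X$, the $\Pi_k$ are independent Poisson processes with intensities $G^{\tau_k}\otimes dy$.
\item[(ii)] Let $t=t_n(u_n)$ with $u_n\to u\in[-\infty,\infty]$ and $\sqrt n\,t\to0$. Let $p=\pr(N(0,1)>u)$. Then
\[
\big(\nu_n(0),\nu_n(t)\big)\Longrightarrow\big(\nu[\Pi_0\cup\Pi_1],\nu[\Pi_0\cup\Pi_2]\big).
\]
Given $X$, the processes $\Pi_0,\Pi_1,\Pi_2$ are independent and Poisson. Their intensities are $p$, $1-p$ and $1-p$ times $G\otimes dy$.
\end{enumerate}
\end{thm}

In part (ii), each atom survives with probability $p$, and the rest are replaced by fresh ones. For $\beta\ge2$, let $R_\beta(\tau)$ be the correlation between the means of $\nu^0$ and $\nu^\tau$.

\begin{cor}[The last entry]\label{cor}
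Let $\varrho_n(t)=\Corr(a_1(0),a_1(t))$ in the Householder model.
\begin{enumerate}
\item[(i)] For $\beta\ge2$, $\varrho_n(t)\to R_\beta(\tau)$ if $\sqrt n\,t\to\tau\ge0$. The function $R_\beta$ is continuous, with $R_\beta(0)=1$ and $R_\beta(\infty)=0$.
\item[(ii)] For $\beta<2$ and $\tau>0$, $\varrho_n(\tau/\sqrt n)\to\theta R_{4/\beta}(\sqrt\theta\,\tau)$. For $t$ as in Theorem~\ref{thm:B}(ii),
\[
\varrho_n(t)\to\theta+(1-\theta)\int_0^1\frac{p\,dv}{p+(1-p)(v^\theta+(1-v)^\theta)} .
\]
\item[(iii)] Tridiagonalize one GOE, GUE or GSE matrix from two independent uniform starting vectors. The correlation between the two last diagonal entries tends to $\min(1,\beta/2)$.
\end{enumerate}
\end{cor}

\subsection{Outline for the Proofs of Theorems \ref{thm:A} and \ref{thm:B}}
The first step identifies the motion of the field.

\begin{thm}\label{thm:field}
For every $\beta>0$, if $\sqrt n\,t_k\to\tau_k$, then $(X_n(\cdot,t_k))_{k\le r}\Rightarrow(X(\cdot,\tau_k))_{k\le r}$.
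\end{thm}

The second step shows that for $\beta\ge2$ the last rows are asymptotically a function of the field alone.

\begin{thm}\label{thm:one}
For $\beta\ge2$, $(X_n,\nu_n)\Rightarrow(X,\nu^0)$.
\end{thm}

For $\beta<2$ the factor $1/g_j$ in \eqref{nun} has a heavy tail of index $\theta<1$, and a few indices with very small $g_j$ dominate. To describe them, set
\begin{equation}\label{cj}
c_j=\kappa_n\Big|\frac{P(\ii)}{P'(\lambda_j)}\Big|^\beta,\qquad \epsilon_j=c_j^{1/\theta},\qquad y_j=\frac{g_j^\theta}{\Gamma(1+\theta)c_j},\qquad t_n(\ell_j)=\frac{\epsilon_j}n .
\end{equation}
The constant $\kappa_n$ is fixed in \eqref{kappa}, and the last equation defines the \emph{label} $\ell_j$. By \eqref{nun}, $\nu_n\propto\sum_jy_j^{-1/\theta}\delta_{\lambda_j}$. The index $j$ matters when $g_j\lesssim\epsilon_j$. We will see that such an atom lives for a time of about $\epsilon_j/n$. Let
\[
\widehat C_n=\sum_jc_j\delta_{(\lambda_j,\ell_j)},\qquad \widehat\Pi_n=\sum_j\delta_{(\lambda_j,y_j,\ell_j)},
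\]
and let $\mathcal N$ be the standard normal law.

\begin{thm}\label{thm:cox}
For $\beta<2$, $(X_n,\widehat C_n)\Rightarrow(X,G\otimes\mathcal N)$, in the weak topology for finite measures.
\end{thm}

A \emph{test function} is a nonnegative $C^1$ function $\varphi(x,y,\ell)$ with compact support in $\R\times(0,\infty)\times\R$. We put $F_\varphi=\exp(-\widehat\Pi_n(\varphi))$. The last step shows that atoms with small labels are resampled, while atoms with large labels persist.

\begin{thm}\label{thm:atoms}
Let $\beta<2$ and $u\in\R$. Let $\varphi^-$ and $\varphi^+$ be test functions supported in $\{\ell<u\}$ and $\{\ell>u\}$ respectively.
\begin{enumerate}
\item[(i)] If $t\ge t_n(u)$, then, uniformly over functions $W$ of $\lambda$ with $|W|\le1$,
\[
\big\|\cK_t\big[WF_{\varphi^+}\big(F_{\varphi^-}-\E[F_{\varphi^-}\mid\lambda]\big)\big]\big\|_2\to0 .
\]
\item[(ii)] If $t\le t_n(u)$, then $F_{\varphi^+}(Z(t))-F_{\varphi^+}(Z(0))\to0$ in probability.
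\end{enumerate}
\end{thm}

We use the following elementary remark. Suppose $(X_n,U_n)\Rightarrow(X,U(X))$ with $U$ measurable and $U_n$ real and bounded. Approximate $U$ in probability by bounded continuous functions $U^\delta$. Then
\begin{equation}\label{transfer}
\lim_{\delta\to0}\limsup_{n\to\infty}\E|U_n-U^\delta(X_n)|=0 .
\end{equation}
So joint convergence of the fields at several times implies joint convergence of the $U_n$ at those times.

\begin{proof}[Proof of Theorem \ref{thm:A}, given Theorems \ref{thm:field} and \ref{thm:one}]
At each time, the law of $(X_n,\nu_n)$ is determined by \eqref{de}. Apply \eqref{transfer} to bounded continuous functions of $\nu_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}, given Theorems \ref{thm:field}, \ref{thm:cox} and \ref{thm:atoms}]
Given $\lambda$, the $y_j$ are independent. The density of $y_j$ is at most $c_j$. It equals $c_j(1+o(1))$ uniformly for bounded $y$ and bounded $\ell_j$, because then $\epsilon_j\le n^{1/2-1/\beta+o(1)}$. Hence
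\begin{equation}\label{cond}
\E[F_\varphi\mid\lambda]=\exp\Big(-\int(1-e^{-\varphi})\,dy\,d\widehat C_n\Big)+o(1)
\end{equation}
in probability. By Theorem~\ref{thm:cox}, $\widehat\Pi_n$ converges jointly with $X_n$ to a Poisson process with intensity $G\otimes dy\otimes\mathcal N$. Moreover \eqref{transfer} applies to $\E[F_\varphi\mid\lambda]$.

The indices with $y_j>K$ contribute to $\sum y_j^{-1/\theta}$ a term whose conditional mean is at most $\widehat C_n(\R^2)\int_K^\infty y^{-1/\theta}dy$. With probability close to one, all other points of $\widehat\Pi_n$ lie in a fixed compact set. It therefore suffices to prove the corresponding joint convergence for $\widehat\Pi_n$.

(i) Order the times, and consider the expectation of the product over $k$ of $W_k(X_n)F_{\varphi_k}$ evaluated at time $\tau_k/N$, with $W_k$ bounded and continuous. Choose $u$ above the supports of all the $\varphi_k$. The gaps between the times exceed $t_n(u)$. By the Markov property and Theorem~\ref{thm:atoms}(i), we may replace $F_{\varphi_r}$ by $\E[F_{\varphi_r}\mid\lambda]$ with error $o(1)$.

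The last factor is now a function of $\lambda$. So is its conditional expectation given the previous time, and we absorb it into $W_{r-1}$. Continue backwards. At the first time the replacement is exact. Now \eqref{cond}, \eqref{transfer} and Theorem~\ref{thm:field} give the limit in (i).

(ii) The limit has no point with label $u$, so it suffices to use test functions that vanish near $\ell=u$. Split two such functions as $\varphi=\varphi^-+\varphi^+$ and $\psi=\psi^-+\psi^+$ at $u$. If $u$ is infinite, one of the two parts is zero. Let $\bar F_\varphi=F_{\varphi^+}\E[F_{\varphi^-}\mid\lambda]$. By Theorem~\ref{thm:atoms}(i) and reversibility,
\[
\langle F_\varphi,\cK_tF_\psi\rangle=\langle\bar F_\varphi,\cK_t\bar F_\psi\rangle+o(1).
\]
Both factors of $\bar F_\psi$ are asymptotically unchanged at time $t$. For the first this is Theorem~\ref{thm:atoms}(ii). For the second it follows from \eqref{transfer} and Theorem~\ref{thm:field}, since $Nt\to0$. So the right side equals
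\[
\E\big[F_{\varphi^++\psi^+}\,\E[F_{\varphi^-}\mid\lambda]\,\E[F_{\psi^-}\mid\lambda]\big]+o(1).
\]
This converges to the Laplace functional of two Poisson processes that share their points with $\ell>u$ and are otherwise independent given $X$. Forgetting the labels gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The entry $a_1$ is the first Jacobi coefficient, that is, the mean of $\nu_n$. It is exactly $N(0,1/\theta)$, so convergence in law implies convergence of correlations.

Part (i) follows from Theorem~\ref{thm:A}. The properties of $R_\beta$ hold because the Ornstein--Uhlenbeck semigroup of $X$ is strongly continuous and mixing.

For (ii), let $m^\tau$ and $v^\tau$ be the mean and variance of the normalization of $G^\tau$. Given $X$, the atoms of $\nu[\Pi]$ are located at independent samples from this normalization, independently of their weights. By dilation invariance, the normalized $G^\tau$ dilated by $\sqrt\theta$ has the law, as a process, of $\nu^{\sqrt\theta\tau}$ with parameter $4/\beta$. The latter has $a_1\sim N(0,\theta)$ and $\E b_1^2=1$. Therefore
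\[
\E[m^0m^\tau]=R_{4/\beta}(\sqrt\theta\,\tau),\qquad \E v^0=1/\theta .
\]
This proves the first limit.

In the setting of Theorem~\ref{thm:B}(ii), the limiting covariance is $1+\theta^{-1}\E\sum w_jw_j'$. The sum runs over the shared atoms, and $w_j,w_j'$ are their weights in the two measures. Write the reciprocals of the two total masses as Laplace integrals, with variables $vr$ and $(1-v)r$. The Mecke formula for Poisson processes gives
\[
\E\sum w_jw_j'=\int_0^1\!\!\int_0^\infty p\,\theta\,\Gamma(2-\theta)\,r^{\theta-1}e^{-\Gamma(1-\theta)r^\theta B(v)}\,dr\,dv=(1-\theta)\int_0^1\frac{p\,dv}{B(v)},
\]
where $B(v)=p+(1-p)(v^\theta+(1-v)^\theta)$. Dividing the covariance by $\Var a_1=1/\theta$ gives the second limit.

In (iii) the two vectors $g$ are independent given $\lambda$. For $\beta\ge2$ apply Theorem~\ref{thm:one} and \eqref{transfer}. For $\beta=1$, \eqref{cond} shows that the limit is the case $p=0$ above.
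\end{proof}

\section{Past Work, Future Directions, and Open Problems}\label{sec:past}

\subsection{Past Work}
Both \cite{EJN} and the earlier paper of Holcomb and Paquette \cite{HP} give dynamical limits for the upper left corner. The second does so when the weights $g_j$ are frozen. At that corner the limit depends on how the weights move. Theorem~\ref{thm:A} shows that at the other corner it does not, provided $\beta\ge2$.

The fixed-time measure $\nu_\infty$ was studied by Breuer, Forrester and Smilansky \cite{BFS}. They showed that it is atomic for $\beta<2$ and singular continuous for $\beta\ge2$. Vir\'ag \cite{Vir} asked how it compares with multiplicative cascades.

The closest work to ours is that of Chhaibi and Najnudel \cite{CN}, which is static and concerns the circle. They proved Theorem~\ref{thm:CN}, and conjectured that for $\beta<2$ one obtains the atomic dual chaos of \cite{BJRV}. See also \cite{LN}. Our one-time marginals are the real-line counterparts of these two statements, and for $\beta\ge2$ we deduce them from \cite{CN}. They are inputs here. The subject of this paper is the dependence on time.

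Free field fluctuations of Dyson Brownian motion go back to Spohn \cite{Spo}. Theorem~\ref{thm:field} is a mesoscopic version of a familiar kind \cite{DJ,HL}, and we include a short proof for all $\beta$. Liouville quantum gravity was obtained from powers of the characteristic polynomial at $\beta=2$ by Bourgade and Falconet \cite{BF} and by Keles \cite{Kel}. Noise sensitivity of the top eigenvector is studied in \cite{Cha,BLZ}. The motion of $g$ in \eqref{form} comes from the eigenvector flow studied in \cite{BY}.

Three of our tools are borrowed. The Appendix follows the loop equation method of \cite{Joh,BMP}. Section~\ref{sec:shift} uses Shamov's idea \cite{Sha} of identifying a chaos through Cameron--Martin shifts. The barrier in Lemma~\ref{lm:clump} is the thick point argument of \cite{Ber}.

\subsection{Future Directions and Open Problems}
Our results concern a fixed number of rows, and convergence is in finite dimensional distributions. They do not address the largest eigenvalues, which are the subject of Problem 4 in \cite{EJN}.

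\smallskip\noindent\textbf{Problem 1:} For which $\beta\ge2$ does Theorem~\ref{thm:A} hold in the space of continuous paths? For $\beta<2$ this is impossible on the scale $n^{-1/2}$, by Theorem~\ref{thm:B}.

\smallskip\noindent\textbf{Problem 2:} Describe the rows at distance $m\to\infty$ from the bottom. We expect the time scale $(nm)^{-1/2}$ and a Gaussian limit which is not Markov.

\section{Proof of Theorems \ref{thm:field} and \ref{thm:one}}\label{sec:field}

\subsection{The Motion of the Field}
\begin{proof}[Proof of Theorem \ref{thm:field}]
We have $\cE(X_n(z))\lesssim\E[Y(z)+Y(\ii)]\lesssim N$. By \eqref{spectral} we may therefore assume that $t_k=\tau_k/N$. It\^o's formula gives
\[
d\log P(z)=-\sqrt{2/\beta}\sum_j\frac{dB_j}{z-\lambda_j}+\Big(-\frac Q2+\Big(\frac1\beta-\frac12\Big)s'\Big)dt .
\]
By Lemma~\ref{lm:char}(i) and Cauchy's estimate, the drift is $\ii NS(z)+O(1)$ in $L^1$, locally uniformly in $z$.

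Let $\Phi$ be $\log P$ minus a primitive of $s_0$, so that $\Phi'=S$. Fix $\sigma<\sigma'$, and put $z_\tau=z+\ii(\sigma'-\tau)$. Along this path the term $\ii NS$ cancels. Thus $\Phi(z_\tau,\tau/N)$ is a martingale for $\tau\in[\sigma,\sigma']$, up to $O(1/N)$ in $L^1$.

The bracket of the martingale for $z$ with the conjugate of the one for $w$ has $\tau$-derivative
\[
\frac2{\beta N}\,\frac{s(\bar w_\tau)-s(z_\tau)}{z_\tau-\bar w_\tau}\longrightarrow\frac{4\ii}{\beta(z_\tau-\bar w_\tau)}\quad\text{in }L^1 .
\]
The bracket without conjugation tends to zero. Put $\Delta=\sigma'-\sigma$. By the martingale central limit theorem,
\[
X_n(z,\sigma'/N)-X_n(z+\ii\Delta,\sigma/N)+X_n(\ii+\ii\Delta,\sigma/N)
\]
is asymptotically a centered Gaussian field, independent of the past up to time $\sigma/N$. Its covariance is determined by stationarity. By \eqref{cov}, the field $X$ satisfies the same recursion. The theorem follows by induction on the number of times.
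\end{proof}

\subsection{The Jacobi Coefficients of the Chaos}
In the rest of this section $\beta\ge2$ and $\gamma=2/\sqrt\beta$.

\begin{prop}\label{prop:law}
The measures $\nu^0$ and $\nu_\infty$ have the same law.
\end{prop}

\begin{proof}
For an integer $L$ let $\sigma_L\propto(1+x^2)^{-L-1-\gamma^2/2}M_\gamma(dx)$. We compute the law of its Jacobi coefficients $a_1,b_1,\dots,a_L,b_L$.

Let $d_0,\dots,d_L$ be the Fourier coefficients of the chaos on the circle, and let $D_k$ be its $k\times k$ Toeplitz determinant. Put $\rho_j=1-|\alpha_j|^2$. When $d_0=1$, we have $D_k=\prod_{j\le k-2}\rho_j^{k-1-j}$, and $d_{j+1}$ equals $\alpha_j\rho_0\cdots\rho_{j-1}$ plus a function of the earlier $\alpha$'s \cite[Section 1.5]{Sim}. By Theorem~\ref{thm:CN}, the density of $(d_1,\dots,d_L)$ is therefore proportional to
\[
\prod_{j<L}\rho_j^{\theta(j+1)-1-2(L-1-j)}=D_{L+1}^{\theta L-1}D_L^{-\theta(L+1)-1}.
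\]
The right side is homogeneous of degree $-(2L+1)$ in the $2L+1$ real coordinates $d_0,\dots,d_L$. So it is also proportional to the density under any other linear normalization. Up to normalization, the moments $m_0,\dots,m_{2L}$ of $\sigma_L$ are a fixed invertible linear function of these coordinates. We normalize by $m_0=1$.

Let $p_j$ be the orthonormal polynomials of $\sigma_L$, and set
\[
h_j=b_1^2\cdots b_j^2,\qquad H=h_1\cdots h_L,\qquad K_j=\sum_{k\le j}|p_k(\ii)|^2 .
\]
The determinant $D_{L+1}$ is the Gram determinant in $L^2(\sigma_L)$ of the polynomials $(1+\ii x)^k(1-\ii x)^{L-k}$, $0\le k\le L$. It is thus a constant multiple of $H$. Omitting $k=L$ leaves a basis of the polynomials that vanish at $-\ii$. So $D_L$ is a constant multiple of $HK_L$.

The change of variables from moments to coefficients is triangular, with $dm=\prod_jh_{j-1}^2\,da_j\,d(b_j^2)$. The law of the coefficients is therefore proportional to
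\begin{equation}\label{dens}
K_L^{-\theta(L+1)-1}\prod_{j\le L}(b_j^2)^{-e_j}\,da_j\,\frac{d(b_j^2)}{b_j^2},\qquad e_j=\theta(L+1-j)+1 .
\end{equation}

Write the ratio of the monic orthogonal polynomials of degrees $j$ and $j-1$ at $\ii$ as $v_j(u_j+\ii)$, with $u_j,v_j$ real. Define $w_j$ by $b_j^2=w_jv_j(1+u_j^2)$, and put $w_0=u_0=0$. The three-term recurrence gives, by induction,
\[
v_j=1+w_{j-1},\qquad a_j=-v_ju_j-w_{j-1}u_{j-1},\qquad \frac{K_j}{K_{j-1}}=\frac{1+w_j}{w_j}.
\]
In these variables \eqref{dens} becomes the product measure
\[
\prod_{j\le L}(1+u_j^2)^{-e_j}\,du_j\cdot w_j^{\theta j-1}(1+w_j)^{-\theta(2L+1-j)-1}\,dw_j .
\]
As $L\to\infty$, we get $\sqrt{2L}\,u_j\Rightarrow N(0,1/\theta)$ and $2L\theta w_j\Rightarrow\mathrm{Gamma}(\theta j)$. Hence the Jacobi coefficients of $\sigma_L$, dilated by $\sqrt{2L}$, converge in law to those in \eqref{de}.

By dilation invariance, the dilated $\sigma_L$ has the law of the normalization of
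\[
(1+x^2/2L)^{-L-1-\gamma^2/2}M_\gamma(dx).
\]
Since $\int(1+x^2)^{-1-\gamma^2/2}dM_\gamma<\infty$, dominated convergence shows that its moments converge to those of $\nu^0$. So the Jacobi coefficients of $\nu^0$ have the law \eqref{de}, and they determine the measure.
\end{proof}

\subsection{Cameron--Martin Shifts}\label{sec:shift}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $(X,\nu)$ be a subsequential limit of $(X_n,\nu_n)$. Fix $z_k\in\HH$ and real $\omega_k$, and set
\[
\zeta=\sum_k\omega_kX(z_k),\qquad h(w)=\Cov(\zeta,X(w)).
\]
The function $h$ extends to $\R$ as a bounded smooth function with bounded derivative. Let $\Theta_t(X,\nu)$ be the pair consisting of $X+th$ and the normalization of $e^{t\gamma h}\nu$. We claim that for bounded $F$,
\begin{equation}\label{shift}
\E\,F(\Theta_1(X,\nu))=\E\big[F(X,\nu)\,e^{\zeta-\Var\zeta/2}\big].
\end{equation}

Consider the real vector field
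\[
V=\frac1{\sqrt\beta N}\sum_k\omega_k\Re\int_\ii^{z_k}\ii V_z\,dz,
\]
which leaves $g$ fixed. By Lemma~\ref{lm:char}(i), $\theta Q+(\theta-1)s'=-\ii\beta NS+O(1)$ in $L^1$. So \eqref{ibp} gives, for bounded $F$,
\begin{equation}\label{stein}
\E[VF]=\E\Big[F\sum_k\omega_kX_n(z_k)\Big]+O(1/N).
\end{equation}

We now compute how $V$ acts. We have
\begin{align*}
V_z\log|P(w)|&=-\frac12\sum_{w'\in\{w,\bar w\}}\frac{s(w')-s(z)}{z-w'}=-\frac{\ii N}{z-\bar w}+O(1)\quad\text{in }L^1,\\
V_z\log|P'(\lambda_j)|&=\frac{s(z)}{z-\lambda_j}-\frac1{(z-\lambda_j)^2}=-\frac{\ii N}{z-\lambda_j}+O(1+|S(z)|).
\end{align*}
The second estimate is uniform in $j$. Integrate in $z$. Up to errors that vanish in $L^1$, we find that $VX_n(w)=h(w)$ and $V\lambda_j=0$. We also find that $V(-2\log|P'(\lambda_j)|)$ equals $\gamma h(\lambda_j)$ plus a constant.

Let $F$ be a $C_b^1$ function of finitely many values $X(w)$ and integrals $\nu(f)$, with $f\in C^1_b$. By \eqref{nun} and the above, $VF(X_n,\nu_n)$ equals $\partial_hF(X_n,\nu_n)+o(1)$ in $L^1$, where $\partial_hF=\frac d{dt}F\circ\Theta_t|_{t=0}$. Passing to the limit in \eqref{stein} gives
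\[
\E[\partial_hF]=\E[\zeta F].
\]
Since $\zeta$ is Gaussian, a truncation extends this identity to $F_t=(F\circ\Theta_t)e^{-t\zeta-t^2\Var\zeta/2}$. We have $\frac d{dt}F_t=\partial_hF_t-\zeta F_t$, so $\E F_t$ is constant. Taking $t=-1$, and replacing $F$ by $F\circ\Theta_1$, proves \eqref{shift}.

The pair $(X,\nu^0)$ also satisfies \eqref{shift}, by the Cameron--Martin theorem. Now let $F$ depend only on the measure. Then the left side of \eqref{shift} depends only on the law of the measure, and $\nu$ and $\nu^0$ have the same law by Proposition~\ref{prop:law}. Hence
\[
\E[F(\nu)e^\zeta]=\E[F(\nu^0)e^\zeta]
\]
for all such $F$ and all $\zeta$. These quantities determine the joint law.
\end{proof}

\section{Proof of Theorem \ref{thm:cox}}\label{sec:cox}

In this section and the next, $\beta<2$.

\subsection{Rooted Measures}
The factor $|P'(\lambda_j)|^{-\beta}$ in $c_j$ cancels the interaction of $\lambda_j$ with the other eigenvalues. This yields exact formulas. Let $\E_m$ refer to the ensemble of size $m$, with $Z_m$ the integral over $\R^m$. Let $\E^{(k)}$, $k=1,2$, refer to the ensemble $\lambda'$ of size $n-k$ reweighted by $|P(\ii)|^{k\beta}$. Put
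\begin{equation}\label{kappa}
\kappa_n^{-1}=n\,\frac{Z_{n-1}}{Z_n}\,\E_{n-1}|P(\ii)|^\beta,\qquad \rho(x)=(1+x^2)^{\theta}e^{-\theta x^2/2}.
\end{equation}
Directly from \eqref{gbe},
\begin{align}
\E\sum_jc_jF(\lambda_j,\lambda)&=\int\rho(x)\,\E^{(1)}F(x,\lambda'\cup x)\,dx,\label{palm1}\\
\E\sum_{j\ne k}c_jc_kF(\lambda_j,\lambda_k,\lambda)&=r_n\iint\rho(x)\rho(y)\,2^\beta e^{\beta C(x,y)}\,\E^{(2)}F(x,y,\lambda'\cup\{x,y\})\,dx\,dy .\label{palm2}
\end{align}
Here $2^\beta e^{\beta C(x,y)}=(|x+\ii||y+\ii|/|x-y|)^\beta$, and
\[
r_n=\frac{n-1}n\,\frac{Z_nZ_{n-2}}{Z_{n-1}^2}\,\frac{\E_{n-2}|P(\ii)|^{2\beta}}{(\E_{n-1}|P(\ii)|^\beta)^2}.
\]

Mehta's integral gives $Z_n/Z_{n-1}=\mathrm{const}\cdot\theta^{-n\theta}\Gamma(1+n\theta)$. So the middle factor of $r_n$ is asymptotic to $n^\theta$. By Lemma~\ref{lm:char}(ii), the last factor is asymptotic to $n^{-\beta}(N/2)^\beta$. Together with Stirling's formula, this gives
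\begin{equation}\label{const}
r_n\to2^{-\beta},\qquad \kappa_n\asymp N^{\theta-1}e^{-\beta N}.
\end{equation}

In \eqref{palm1}, the field $X_n$ of $\lambda'\cup x$ equals the field $X_{n-1}$ of $\lambda'$ plus $-\sqrt\beta\log(|z-x|/|\ii-x|)+O(1/N)$. The reweighting shifts $X_{n-1}$ by $\sqrt\beta\log(|z+\ii|/2)$. The two shifts add up to $\sqrt\beta\,C(z,x)$. More precisely, Lemma~\ref{lm:char}(ii) gives the following, locally uniformly in $x$ and $y$.
\begin{itemize}
\item[($*$)] At bounded points with imaginary part at least $\eta\ge\eta_n$, the Laplace transform of $X_n$ under $\E^{(1)}$ is that of $X+\sqrt\beta\,C(\cdot,x)$, up to a factor $1+O(1/N\eta)$. Under $\E^{(2)}$ the same holds with $X+\sqrt\beta\,C(\cdot,x)+\sqrt\beta\,C(\cdot,y)$.
\end{itemize}

Fix $R$, and let $\pr^*$ be the finite measure on the right side of \eqref{palm1}, restricted to $|x|\le R$. We call $x$ the root. Put $\sigma=n^{-1}\sum_k(x-\lambda_k')^{-2}$.

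\begin{lm}\label{lm:root}
Under $\pr^*$:
\begin{enumerate}
\item[(i)] The event $\min_k|x-\lambda'_k|\le\delta/N$ has measure $O(\delta)$, and $\sigma$ is tight.
\item[(ii)] The event that no $\lambda_k'$ lies in $(x,x+N^{-1}\log n]$ has measure $o(1)$.
\item[(iii)] The label of the root converges in law to $\mathcal N$, independently of $(x,X_n)$.
\end{enumerate}
Likewise, under \eqref{palm2} restricted to a compact set of pairs $x\ne y$, the two labels are asymptotically independent standard normals, independent of $(x,y,X_n)$.
\end{lm}

\begin{proof}
In this proof $s$, $Y$ and $P$ refer to $\lambda'$. Lemma~\ref{lm:char}(i) gives $\E^{(k)}Y(\ii)\lesssim N$, where $Y(\ii)=\sum_k(1+\lambda_k'^2)^{-1}$.

(i) The set of $x\in[-R,R]$ within $\delta/N$ of $\lambda'$ has length $\lesssim\delta Y(\ii)/N$. The integral of $\sigma$ over the rest of $[-R,R]$ is $\lesssim Y(\ii)/(\delta N)$.

(ii) Let $\eta=N^{-1}\log n$ and $x'=x+\eta/2$. On the event in question, $Y(x'+\ii\eta_n)\le5Y(x'+\ii\eta)$. By Lemma~\ref{lm:char}(i), these two values of $Y$ are $(1+o(1))N/\eta_n$ and $(1+o(1))N/\eta$ in probability. Since $\eta_n/\eta\to0$, the event has vanishing measure.

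(iii) The quantity $\log|P(x+\ii\eta_n)/P(x)|$ is nonnegative. Its integral over $[-R,R]$ is $\lesssim\eta_nY(\ii)$, so it is $O(N\eta_n)=o(\sqrt{\log n})$ in probability. By \eqref{cj} and \eqref{const}, the weight $c$ of the root satisfies
\[
\log c=-(1-\theta)\log N+\sqrt\beta\,X_{n-1}(x+\ii\eta_n)+o(\sqrt{\log n})
\]
in probability. By \eqref{tn}, its label is $X_{n-1}(x+\ii\eta_n)/\sqrt{\log N}+o(1)$. Now apply Lemma~\ref{lm:char}(ii), with an exponent of order $1/\sqrt{\log N}$ at $x+\ii\eta_n$. In the Gaussian formula, $X_{n-1}(x+\ii\eta_n)$ has variance $(1+o(1))\log N$. Its mean, and its covariances with the other values involved, are bounded. This proves (iii). The proof for two roots is the same.
\end{proof}

\subsection{Identification of the Limit}
Let $C_n=\sum_jc_j\delta_{\lambda_j}$.

\begin{lm}\label{lm:clump}
For every $\epsilon>0$, $\lim_{r\to0}\limsup_n\pr^*\big(C_n([x-r,x+r])>\epsilon\big)=0$.
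\end{lm}

\begin{proof}
The weight of the root tends to zero by Lemma~\ref{lm:root}(iii). By Lemma~\ref{lm:root}(i), at the cost $O(\delta)$ we may assume that no other eigenvalue is within $\delta/N$ of $x$.

For $2^{-k}\ge\eta_n$ and a small $\delta_1>0$, let
\[
B_k=\{X_n(x+\ii2^{-k})\le(\sqrt\beta+\delta_1)k\log2\}.
\]
By ($*$), this value of $X_n$ obeys the Chernoff bounds of a Gaussian with variance $k\log2+O(1)$. Its mean is $\sqrt\beta\,k\log2+O(1)$ under $\E^{(1)}$. Under $\E^{(2)}$ with $|x-y|\le2^{-k}$, its mean is $2\sqrt\beta\,k\log2+O(1)$. Hence $\pr^*(B_k^c)\lesssim2^{-k\delta_1^2/2}$, and by \eqref{palm2},
\[
\E^*\big[1_{B_k}C_n(\{y:2^{-k-1}<|y-x|\le2^{-k}\})\big]\lesssim2^{-k}\,2^{k\beta}\,2^{-k(\sqrt\beta-\delta_1)^2/2}.
\]
Since $\beta<2$, the right side is at most $2^{-k\delta_2}$ for some $\delta_2>0$, once $\delta_1$ is small.

For the largest admissible $k$, replace the annulus by $\delta/N\le|y-x|\le2^{-k}$. This multiplies the bound by $O((N\eta_n/\delta)^\beta)$, and the result still tends to zero. Summing over the $k$ with $2^{-k}\le2r$ proves the lemma.
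\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cox}]
By \eqref{palm1} and Lemma~\ref{lm:root}(iii), the mean measures of $\widehat C_n$ converge to $\rho\,dx\otimes\mathcal N$. So $\widehat C_n$ is tight. Let $(X,\widehat C)$ be a subsequential limit, and put $\widehat G=G\otimes\mathcal N$.

Lemma~\ref{lm:clump} has two consequences. First, the $x$-marginal of $\widehat C$ has no atoms. Second, $C_n([-R,R])$ is tight under $\pr^*$, because by \eqref{palm2} its part at distance at least $r$ from the root has bounded mean. This says that $C_n([-R,R])$ is uniformly integrable.

By the Cameron--Martin theorem, $\E[G(dx)F(X)]=\rho(x)\,\E F(X+\sqrt\beta\,C(\cdot,x))\,dx$. Applying this twice gives, for $x\ne y$,
\[
\E[G(dx)G(dy)F(X)]=\rho(x)\rho(y)e^{\beta C(x,y)}\,\E F\big(X+\sqrt\beta\,C(\cdot,x)+\sqrt\beta\,C(\cdot,y)\big)\,dx\,dy .
\]
Compare these formulas with \eqref{palm1} and \eqref{palm2}, using \eqref{const}, ($*$) and Lemma~\ref{lm:root}. Uniform integrability gives
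\[
\E[\widehat C\mid X]=\widehat G .
\]
Fatou's lemma gives $\E[\widehat C\otimes\widehat C\mid X]\le\widehat G\otimes\widehat G$ on the set $\{x\ne y\}$.

Since there are no atoms, $\widehat C\otimes\widehat C$ does not charge $\{x=y\}$. So for every continuous $f\ge0$ with compact support,
\[
\E[\widehat C(f)^2\mid X]\le\widehat G(f)^2=\E[\widehat C(f)\mid X]^2 .
\]
The conditional variance vanishes, and $\widehat C=\widehat G$.
\end{proof}

\section{Proof of Theorem \ref{thm:atoms}}\label{sec:atoms}

Choose $\delta_0>0$ so that $\varphi^-$ and $\varphi^+$ are supported in $\{\ell\le u-\delta_0\}$ and $\{\ell\ge u+\delta_0\}$. There is a constant $K$ such that the index $j$ contributes to $\widehat\Pi_n(\varphi^\pm)$ only if $|\lambda_j|\le K$, $|\ell_j|\le K$ and $\epsilon_j/K\le g_j\le K\epsilon_j$. Given $\lambda$, this has probability $O(c_j)$. For such indices $\epsilon_j\to0$ uniformly. Recall also that $\E\sum_jc_j=\int\rho<\infty$.

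\subsection{Atoms with Small Labels Are Resampled}
\begin{proof}[Proof of Theorem \ref{thm:atoms}(i)]
Let $U=WF_{\varphi^+}(F_{\varphi^-}-\E[F_{\varphi^-}\mid\lambda])$ and $H=\cK_{2t}U$. Then $\|\cK_tU\|_2^2=\E[UH]$. We have $|H|\le1$, and $\cE(H)\le1/t$ by \eqref{spectral}.

Let $\cF$ be the set of $j<n$ such that
\[
|\lambda_j|\le K,\qquad -K\le\ell_j\le u-\delta_0,\qquad \lambda_{j+1}-\lambda_j\le N^{-1}\log n .
\]
This set depends only on $\lambda$. By Lemma~\ref{lm:root}(ii), deleting the indices outside $\cF$ from $\widehat\Pi_n(\varphi^-)$ changes $U$ by $o(1)$ in $L^1$, so we delete them.

Condition on $\lambda$, and write $\E_g$ for the expectation over $g$. Let $f_j(g_j)$ be the factor contributed by the index $j$ to $F_{\varphi^+}F_{\varphi^-}$, and let $h_j=1-f_j$. Telescoping gives
\[
U=W\sum_{j\in\cF}A_j\,(\E_gh_j-h_j),\qquad A_j=\prod_{k\in\cF,\,k<j}f_k\prod_{k\in\cF,\,k>j}\E_gf_k\prod_{k\notin\cF}f_k .
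\]
Here $0\le A_j\le1$, and $A_j$ does not depend on $g_k$ for $k\in\cF$ with $k\ge j$.

Fix a large $L\ge K$ and a small $\delta>0$. Let $\tilde h_j$ be the constant multiple of $1_{[0,L\epsilon_j]}$ with the same mean as $h_j$, and let $\psi_j=\tilde h_j-h_j$. Then
\[
\E_g\tilde h_j^2\lesssim L^{-\theta}c_j,\qquad \E_g\psi_j=0,\qquad \E_g\psi_j^2\lesssim c_j,\qquad |\psi_j|\le1 .
\]
Let $0\le\chi\le1$ be smooth, equal to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,\infty)$. Split
\begin{equation}\label{split}
\E_gh_j-h_j=(\E_gh_j-\tilde h_j)+(1-\chi(g_{j+1}))\psi_j+\chi(g_{j+1})\psi_j .
\end{equation}

After multiplication by $A_j$, the first terms in \eqref{split} are orthogonal for different $j$. Their sum has squared $L^2$ norm $O(L^{-\theta})$. The second terms are orthogonal for indices at distance at least two. Their sum has squared $L^2$ norm $O(\delta^\theta)$.

For the third terms we integrate by parts along $D_j=\partial_{g_j}-\partial_{g_{j+1}}$. Let $\pi$ be the Gamma$(\theta)$ density, and put $\Psi_j(g)=\pi(g)^{-1}\int_0^g\psi_j\pi$. This function is supported on $[0,L\epsilon_j]$, and $|\Psi_j(g)|\lesssim g$. For large $n$, $A_j$ does not depend on $g_{j+1}$ in the range $g_{j+1}\ge\delta$. Hence, with $\Psi_j,\psi_j$ evaluated at $g_j$ and $\chi,\pi$ at $g_{j+1}$,
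\[
\E_g[A_j\chi\psi_jH]=-\E_g[A_j\chi\Psi_jD_jH]+\E_g\Big[A_j\Psi_j\frac{(\chi\pi)'}\pi H\Big].
\]
There is no boundary term at $g_j=0$, since $H$ is bounded and $\Psi_j\pi=O(g_j^\theta)$.

From now on constants may depend on $L$ and $\delta$. The last expectation is $O(\epsilon_jc_j)$, and these terms sum to $o(1)$. Also $\E_g[\chi^2\Psi_j^2/(g_jg_{j+1})]\lesssim\epsilon_jc_j$. By the Cauchy--Schwarz inequality and \eqref{form},
\[
\E\sum_{j\in\cF}|\chi\Psi_jD_jH|\lesssim\Big(\E\sum_{j\in\cF}c_j\epsilon_j(\lambda_{j+1}-\lambda_j)^2\Big)^{1/2}\cE(H)^{1/2}\lesssim\Big(\frac{(\log n)^2\,t_n(u-\delta_0)}t\Big)^{1/2}.
\]
This tends to zero because $t\ge t_n(u)$.

We conclude that $\limsup_n\E[UH]\lesssim L^{-\theta/2}+\delta^{\theta/2}$, with a constant independent of $L$ and $\delta$. Let $L\to\infty$ and $\delta\to0$.
\end{proof}

\subsection{Atoms with Large Labels Persist}
\begin{proof}[Proof of Theorem \ref{thm:atoms}(ii)]
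Let $\sigma_j=n^{-1}\sum_{k\ne j}(\lambda_j-\lambda_k)^{-2}$. Let $\omega$ be a smooth cutoff, equal to $1$ on $[0,L]$ and to $0$ on $[2L,\infty)$. Put
\[
f_j=\varphi^+(\lambda_j,y_j,\ell_j)\,\omega(\sigma_j).
\]
By Lemma~\ref{lm:root}(i), $\sum_jf_j=\widehat\Pi_n(\varphi^+)$ outside an event whose probability is small for large $L$, uniformly in $n$. So we fix $L$ and study $\sum_jf_j$. Each $f_j$ is a bounded $C^1$ function which vanishes when $\lambda_j$ is close to another eigenvalue or $g_j$ is close to zero. We bound its energy.

The function $f_j$ depends on $g$ only through $g_j$. On its support $g_j\asymp\epsilon_j$ and $|\partial_{g_j}f_j|\lesssim1/\epsilon_j$. Average over the $g_k$ with $k\ne j$. The second sum in \eqref{form} is then, on the support, at most of order
\[
n\sigma_j/\epsilon_j\lesssim1/t_n(u+\delta_0).
\]

For the first sum in \eqref{form}, we have $|\nabla_\lambda\sigma_j|^2\lesssim n\sigma_j^3$ and
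\[
|\nabla_\lambda\log c_j|^2\lesssim Y(\ii)+n\sigma_j+\Big(\sum_{k\ne j}\frac1{\lambda_j-\lambda_k}\Big)^2 .
\]
Under $\pr^*$, the sum in brackets differs from $\sum_k(x+\ii\eta_n-\lambda_k')^{-1}$ by at most $\eta_nn\sigma$. By Lemma~\ref{lm:char}(i), its square has $\pr^*$-integral $O(n\log n)$ on $\{\sigma\le2L\}$.

Given $\lambda$, the support of $f_j$ has probability $O(c_j)$. So \eqref{palm1} yields
\[
\sum_j\pr(f_j\ne0)\lesssim1,\qquad \sum_j\cE(f_j)\lesssim\frac1{t_n(u+\delta_0)}+n\log n .
\]
By \eqref{spectral} and two applications of the Cauchy--Schwarz inequality,
\[
\E\sum_j|f_j(Z(t))-f_j(Z(0))|\le\Big(2\sum_j\pr(f_j\ne0)\Big)^{1/2}\Big(2t\sum_j\cE(f_j)\Big)^{1/2}.
\]
The right side tends to zero, since $t\le t_n(u)=n^{-1/2-1/\beta+o(1)}$ and $1/2+1/\beta>1$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lm:char}}

We work in the cone $\mathcal D=\{z\in\HH:|\Re z|\le R+\Im z\}$. For large $n$ we have $|q|\asymp\Im q\asymp N+\Im z$ there, and $|s_0|\le N$. We assume only that $|\Re z_k|\le R$, that $\Im z_k\ge\eta$, and that $N\eta$ exceeds a large constant. No upper bound on $\eta$ or $\Im z_k$ is imposed until the last paragraph.

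Integrate by parts along $V_z$, using $\frac{v(x)-v(y)}{x-y}=v(x)v(y)$ for $v(x)=1/(z-x)$. This gives
\begin{equation}\label{ibp2}
\widetilde\E[V_zF]=-\widetilde\E\big[F\,(\theta Q+(\theta-1)s'+A)\big],\qquad A=-\sum_k\frac{p_k}2\sum_{w\in\{z_k,\bar z_k\}}\frac{s(w)-s(z)}{z-w}.
\end{equation}

\begin{proof}[Proof of (i)]
Let $\Lambda$ be the supremum of $\widetilde\E|S(z)|^2$ over $z\in\mathcal D$ with $\Im z\ge\eta$. It is finite. For such $z$, put
\[
Y_*=Y(z)+\sum_kY(z_k)\lesssim\eta^{-1}\Big(N+|S(z)|+\sum_k|S(z_k)|\Big).
\]
Then $|s'|+|A|\lesssim Y_*$ and $|V_z\bar Q|\le|2S-q|\,Y_*/\eta$. Taking $F=\bar Q$ in \eqref{ibp2} gives
\[
\widetilde\E|Q|^2\lesssim\widetilde\E Y_*^2+\eta^{-2}\,\widetilde\E|2S-q|^2\lesssim\eta^{-2}(|q|^2+\Lambda).
\]
On the other hand $Q=S\cdot(s-\frac{z+q}2)$ and $\Im s<0$, so $|Q|\ge\frac12|S|\Im q\gtrsim|S||q|$. Thus $\Lambda\lesssim\eta^{-2}+\Lambda/(N\eta)^2$. Since $N\eta$ is large, $\Lambda\lesssim\eta^{-2}$.
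\end{proof}

\begin{proof}[Proof of (ii)]
Take $F=1$ in \eqref{ibp2}, with $z$ equal to one of the $z_k$. By (i) at scale $\eta/2$ and Cauchy's estimate, $S^2$, $S'$ and the difference quotients of $S$ in $A$ are all $O(\eta^{-2})$ in $L^1$. Let $A_0$ be $A$ with $s$ replaced by $s_0$. We obtain
\begin{equation}\label{mean}
\widetilde\E\,s(z)=s_0(z)+\frac{(\theta-1)s_0'(z)+A_0}{\theta q(z)}+O\Big(\frac1{N\eta^2}\Big).
\end{equation}

Put $m=s_0/N$, so that $m+1/m=z/N$ and $m'=-m/q$. Define
\[
\mathsf M(z)=n\log\frac Nm+\frac n2m^2-\frac{\theta-1}{2\theta}\log(1-m^2),\qquad \mathsf C(z,w)=-\frac1\theta\log(1-m(z)m(w)).
\]
We have $\frac{s_0(w)-s_0(z)}{z-w}=\frac{m(z)m(w)}{1-m(z)m(w)}$. So the main term in \eqref{mean} is
\[
\mathsf M'(z)+\sum_l\frac{p_l}2\,\partial_z\big(\mathsf C(z,z_l)+\mathsf C(z,\bar z_l)\big).
\]

Now replace every $z_k$ by $z_k+\ii y$, and $\eta$ by $\eta+y$. The $y$-derivative of $\log\E\prod|P(z_k+\ii y)|^{p_k}$ is $\sum_kp_k\Re(\ii\,\widetilde\E s(z_k+\ii y))$. By \eqref{mean}, it agrees up to $O(N^{-1}(\eta+y)^{-2})$ with the $y$-derivative of
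\begin{equation}\label{gauss}
\sum_kp_k\Re\mathsf M(z_k)+\frac14\sum_{k,l}p_kp_l\Re\big(\mathsf C(z_k,z_l)+\mathsf C(z_k,\bar z_l)\big)
\end{equation}
at the shifted points. For fixed $n$, both expressions equal $n\sum_kp_k\log|z_k+\ii y|+o(1)$ as $y\to\infty$. Integrating over $y\in(0,\infty)$ shows that $\log\E\prod|P(z_k)|^{p_k}$ equals \eqref{gauss} up to $O(1/N\eta)$.

Finally, for bounded $z\in\HH$ we have $m(z)=-\ii\exp(\ii\arcsin(z/2N))$. Expanding gives $\Re\mathsf M(z)=\mu_n(z)+O(1/N)$, and
\[
\big|(1-m(z)m(w))(1-m(z)m(\bar w))\big|=\frac{|z-\bar w|}N\,(1+O(1/N)).
\]
Substituting into \eqref{gauss} completes the proof.
\end{proof}

\end{document}
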